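# A short proof of the persistence criterion for the contact process on random intersection graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Komjáthy, Seiler and Valesin showed that heavy tails of memberships or community sizes make the contact process persist at every infection rate, both on random intersection graphs and on their local limits. They also showed that sufficiently light tails give a subcritical phase on the limit. We give a short, self-contained proof of these results. One depth-first search handles finite and infinite graphs, and both kinds of heavy tail. Extinction follows from reversibility and a fractional moment. This last argument also closes the gap between their two criteria.

## 1. Results

### Models

**Contact process.** Put recovery marks at rate 1 on each vertex of a locally finite graph, and infection arrows at rate $\lambda$ on each directed edge. The infected set $\xi_t$ consists of the vertices reached from $\xi_0$ by paths that move forward in time, follow finitely many arrows and avoid recovery marks. It is monotone in $\xi_0$, in $\lambda$ and in the graph.

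**Community tree.** Let $X_0,X,Y$ take values in $\mathbb N_0$, with $\mathbb P(X_0\ge1)>0$. The root individual $o$ has $X_0$ child communities, every other individual has $X$ child communities, and every community has $Y$ child individuals, all independently. The members of a community are its parent and its children. The graph $\mathrm{CT}(X_0,X,Y)$ joins two individuals when they are members of a common community.

Start from $\xi_0=\{o\}$. Let $\lambda_1$ be the infimum of the rates at which the infection survives forever with positive probability. Let $\lambda_2\ge\lambda_1$ be the infimum of the rates at which, with positive probability, $o$ is infected at arbitrarily large times. Probabilities include the randomness of the graph. Put $\mu=\mathbb EX\cdot\mathbb EY$, which may be infinite.

**Random intersection graph.** Take $n$ individuals $x$, each with $m_x$ half-edges, and $a_n$ communities $w$, each with $k_w$ half-edges, where $\sum_x m_x=\sum_w k_w=:h_n$. Match the two sets of half-edges uniformly at random. For each pair of half-edges at a common community, the multigraph $G_n$ has an edge between the individuals matched to them. Let $\tau_n$ be the extinction time on $G_n$ when all individuals start infected.

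Let $M_n$ and $K_n$ be the numbers of half-edges of a uniform individual and a uniform community. We assume that

$$M_n\Rightarrow M,\quad K_n\Rightarrow K,\quad \mathbb EM_n\to\mathbb EM\in(0,\infty),\quad \mathbb EK_n\to\mathbb EK\in(0,\infty).\tag{A}$$

Define $\widetilde M$ by $\mathbb P(\widetilde M=d-1)=d\,\mathbb P(M=d)/\mathbb EM$, and $\widetilde K$ likewise. The local limit of $G_n$ is $\mathrm{CT}(M,\widetilde M,\widetilde K)$ [5], although we do not use this fact.

### Statements

With $0\log0=0$, call a pair $(X,Y)$ **heavy** if

$$\mathbb Ee^{cX}=\infty\ \text{ for all }c>0,\qquad\text{or}\qquad \mathbb Ee^{cY\log Y}=\infty\ \text{ for all }c>0 .$$

The pair $(M,K)$ is heavy exactly when $(\widetilde M,\widetilde K)$ is, since a linear factor and a shift by one are absorbed by changing $c$.

**Theorem 1.** On $\mathrm{CT}(X_0,X,Y)$:

- (a) If $(X,Y)$ is heavy and $\mu>1$, then $\lambda_1=\lambda_2=0$.
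- (b) If $(X,Y)$ is not heavy, then $\lambda_2\ge\lambda_1>0$.

**Theorem 2.** Assume (A) and fix any $\lambda>0$.

- (a) If $(M,K)$ is heavy and $\mathbb E\widetilde M\cdot\mathbb E\widetilde K>1$, then $\mathbb P(\tau_n\ge e^{cn})\to1$ for some $c>0$.
- (b) If $\sup_n\mathbb E[K_n\log K_n]<\infty$, then $\mathbb P(\tau_n\ge e^{Cn})\to0$ for some $C<\infty$.

### Previous work

On a supercritical Galton–Watson tree, $\lambda_1>0$ exactly when the offspring law has an exponential moment. This is due to Huang and Durrett [6] and Bhamidi, Nam, Nguyen and Sly [1], following Pemantle [10]. Exponentially long survival at every rate on related finite graphs was proved in [9, 2, 1].

The results with communities are due to Komjáthy, Seiler and Valesin [7], whose proof is the only one I know. Their Meta-theorem 1.1 is made precise by their Theorems 3.1, 3.2, 3.4 and 3.6. These give:

- Theorem 1(a).
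- Theorem 1(b) under the stronger hypothesis that $\mathbb Ee^{cX}$ and $\mathbb Ee^{Y\log(cY)}$ are finite for some $c>0$.
- Theorem 2 when, in addition, the $\eta$-th moments of $M_n$ and $K_n$ converge for some $\eta>1$.

### What is new

The main contribution is a simpler proof of all four statements.

| Task | In [7] | Here |
|---|---|---|
| Holding the infection locally | Imported star and clique estimates | Two explicit test functions |
| Survival along a chain of stars or cliques | Domination by product measures and imported oriented percolation results | One path count |
| Finding the chain | A branching argument on the tree, and a separate coupled exploration of $G_n$ | One depth-first search with positive drift |
| Extinction on the tree | An imported recursion for extinction times | An explicit reversible measure |

Beyond basic probability and Markov chain theory, we use only Azuma's inequality and König's lemma.

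Theorem 1(b) is also a new result. It makes the criterion necessary and sufficient when $\mu>1$. In particular, it settles the laws $\mathbb P(Y=k)\propto k^{-\alpha k}$ with $0<\alpha<1$, left open in [7]: they give $\lambda_1>0$ whenever $X$ has an exponential moment.

Several ideas are borrowed. Passing the infection along a chain of stars or cliques is the established strategy [10, 2, 6, 7], and exponential test functions are standard for stars [6]. The path count is that of Lipschitz percolation [3]. Using depth-first search to find long paths follows Krivelevich and Sudakov [8]; see also [4]. The dominating process in Section 5 is that of [7], based on [1], and its reversibility on homogeneous trees was exploited by Puha [11]. Section 6 streamlines the corresponding argument in [7].

## 2. Stars and cliques hold the infection

In Sections 2–4 we fix $\lambda\in(0,1]$, which suffices by monotonicity. Put

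$$\varepsilon=36^{-5},\qquad p=e^{-2}(1-e^{-\lambda}).$$

In one unit of time, a given directed edge has an arrow and no recovery mark at either end with probability $p$. Follow a shortest path from $x$ to $y$ and then wait at $y$. This gives, in any graph,

$$\mathbb P_{\{x\}}(y\in\xi_d)\ge p^d\qquad\text{for every integer }d\ge\operatorname{dist}(x,y).\tag{1}$$

A finite graph $H$ with a marked vertex $v$ is a **$T$-reservoir** if the process on $H$ satisfies $\mathbb P_{\{v\}}(\xi_{2T}=\emptyset)\le\varepsilon^2$.

**Lemma 3.** There is $a=a(\lambda)>0$ such that, for all large $k$, the clique on $k$ vertices is an $e^{ak\log k}$-reservoir, and the star with $k$ leaves, marked at its centre, is an $e^{ak}$-reservoir.

*Proof.* Let $\mathcal L$ be the generator. If $f\ge0$, $f(\emptyset)=1$ and $\mathcal Lf\le\beta$, then

$$\mathbb P_{\{v\}}(\xi_{2T}=\emptyset)\le\mathbb E_{\{v\}}f(\xi_{2T})\le f(\{v\})+2T\beta.\tag{2}$$

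*Clique.* Let $\theta=2/(\lambda k)<1$, and let $f=\theta^j$ when $j$ vertices are infected. Then

$$\mathcal Lf=j\theta^{j-1}(1-\theta)\bigl(1-\lambda\theta(k-j)\bigr).$$

This is nonpositive for $j\le k/2$. Otherwise it is at most $k\theta^{k/2-1}=e^{-(1/2+o(1))k\log k}$. Since $f(\{v\})=\theta\to0$, (2) gives the claim.

*Star.* Let $\theta=(1+\lambda/2)^{-1}$ and $b=\varepsilon^2/2$. With $j$ infected leaves, let $f=\theta^j$ if the centre is healthy and $f=b\theta^j$ if it is infected. In the first case, $\mathcal Lf=\lambda j\theta^j(b-\tfrac12)\le0$. In the second,

$$\mathcal Lf=\theta^j\Bigl[1-b+b\lambda\bigl(j/2-(1-\theta)(k-j)\bigr)\Bigr].$$

Since $1-\theta\ge\lambda/3$, for $j\le\lambda k/6$ the bracket is at most $1-b\lambda^2k/12$, which is negative for large $k$. For $j>\lambda k/6$ we have $\mathcal Lf\le(1+k)\theta^{\lambda k/6}$, which is exponentially small in $k$. Apply (2) with $f(\{v\})=b$. ∎

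## 3. Survival along a chain

Let $R\ge1$ be an integer. A **$(T,R)$-chain of length $\ell\le\infty$** in a graph $G$ is a sequence $(Q_i)_{0\le i<\ell}$ of finite connected subgraphs such that:

- each $Q_i$ has diameter at most $R$ and contains a $T$-reservoir $(H_i,v_i)$;
- $Q_i$ and $Q_j$ share a vertex if and only if $|i-j|\le1$.

**Proposition 4.** Suppose that $G$ contains such a chain and that

$$(1-p^{3R})^{\lfloor T/(3R)\rfloor}\le\varepsilon.\tag{3}$$

- (a) If $\ell=\infty$ and $G$ is connected, then with positive probability the process started from any vertex $o$ infects $o$ at arbitrarily large times.
- (b) If $\ell<\infty$, the process started from all vertices is alive at time $2^\ell$ with probability at least $1-2^{1-\ell}$.

*Proof.* Say that a vertex set $A$ **lights** $i$ if the process on $H_i$ started from $A\cap H_i$ is extinct at time $T$ with probability at most $\varepsilon$. This property is increasing in $A$, holds when $v_i\in A$, and implies $A\cap H_i\ne\emptyset$.

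Let $B_i=Q_{i-1}\cup Q_i\cup Q_{i+1}$. Here and below, indices outside $[0,\ell)$ are omitted. Each $B_i$ has diameter at most $3R$, and $B_i,B_j$ are disjoint when $|i-j|\ge4$.

*Step 1. If $A$ lights $i$ and $|j-i|\le1$, then the process on $B_i$ started from $A\cap B_i$ lights $j$ at time $T$ with probability at least $1-3\varepsilon$.*

The process dies by time $T$ with probability at most $\varepsilon$. Apply (1) on successive time intervals of length $3R$. By (3), the probability that it stays alive until time $T$ without infecting $v_j$ is at most $\varepsilon$.

Once $v_j$ is infected, keep only the process on $H_j$ started from $v_j$. For this process and any $u\le T$, the Markov property gives

$$\varepsilon\,\mathbb P(\xi_u\text{ does not light }j)\le\mathbb P(\xi_{u+T}=\emptyset)\le\varepsilon^2.$$

The strong Markov property at the first infection of $v_j$ now proves Step 1.

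*Step 2. Bad sites are rare.*

Call $(i,t)\in\mathbb N_0^2$ **bad** if $i<\ell$, the set $\xi_{tT}$ lights $i$, and the process run in $B_i$ alone from $\xi_{tT}\cap B_i$ fails to light at least one of $i-1,i,i+1$ at time $(t+1)T$. This event is determined by time $(t+1)T$.

Given the history up to time $tT$, the event has probability at most $9\varepsilon$, and the events for indices $i$ in one residue class modulo 4 are independent. Among any $s$ sites, at least $s/4$ have $i$ in the same class. Conditioning successively in time therefore gives

$$\mathbb P(s\text{ given distinct sites are all bad})\le(9\varepsilon)^{s/4}\le36^{-s}.\tag{4}$$

*Step 3. A route that avoids bad sites.*

Consider walks in $\mathbb N_0^2$ that start anywhere in the column $i=0$ and use the following steps:

- left steps $(i,t)\to(i-1,t\pm1)$, which are always allowed;
- right steps $(i,t)\to(i+1,t)$, which are allowed only if $(i,t)$ is bad.

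Let $g(t)\ge0$ be the supremum of those $i$ for which $(i,t)$ can be reached.

If $g(t)\ge j\ge1$, some self-avoiding walk ends in row $t$ after $s\ge j$ right steps and fewer than $s$ left steps. Given $t$, such a walk is determined by its sequence of steps, so there are at most $\sum_{u<2s}3^u\le9^s/2$ candidates. By (4),

$$\mathbb P(g(t)\ge j)\le\sum_{s\ge j}\tfrac12\,9^s\,36^{-s}\le4^{-j}.\tag{5}$$

Thus $g$ is almost surely finite. By maximality, $(g(t),t)$ is not bad. The left steps ensure that $|g(t+1)-g(t)|\le1$. By induction, if $g(0),\dots,g(t)<\ell$ and $\xi_0$ lights $g(0)$, then $\xi_{tT}$ lights $g(t)$.

*Conclusion.* For (b), (5) shows that $g(t)<\ell$ for all $t\le2^\ell$, except with probability at most $(2^\ell+1)4^{-\ell}\le2^{1-\ell}$. This suffices because (3) forces $T\ge1$.

For (a), first start from $v_0$. By (5), $g(0)=g(t)=0$ with probability at least $1/2$, and in that case $\xi_{tT}$ meets $H_0$. Let $d$ be the largest distance from $o$ to a vertex of $H_0$. Using (1) twice,

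$$\mathbb P_{\{o\}}(o\in\xi_{tT+2d})\ge p^{2d}/2\qquad\text{for all }t\in\mathbb N_0 .$$

Hence infinitely many of these events occur with probability at least $p^{2d}/2$. ∎

## 4. Finding a chain: proof of Theorems 1(a) and 2(a)

Let $(X,Y)$ be heavy with $\mu>1$. When working with $G_n$, take $(X,Y)=(\widetilde M,\widetilde K)$. Fix $\nu\in(1,\mu^2)$.

### Cells

A **stub** is a half-edge at an individual. In the tree, each child community hangs from a stub of its parent.

The **cell** grown from such a stub consists of the four levels below it: the community, its child individuals, their child communities, and the child individuals of those. The downward stubs of this last level are the **exits** of the cell. The **graph of the cell** is the union of the cliques on the members of its communities. It contains the owner of the initial stub and has diameter at most 4.

The **shape** $S$ of a cell is the breadth-first list of the offspring numbers in its four levels. Its probability $\pi(S)$ is the product of the corresponding point probabilities of $X$ and $Y$. If $e(S)$ denotes the number of exits, then

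$$\sum_S\pi(S)e(S)=\mu^2>\nu.$$

### Choice of constants

If $Y\log Y$ has no exponential moment, let $H$ be the $k$-clique, $\varphi(k)=k\log k$ and $D=Y$.

Otherwise $X$ has no exponential moment. Then let $H$ be the star with $k$ leaves, $\varphi(k)=k$ and $D=Y_1+\dots+Y_X$, with independent copies $Y_i$ of $Y$. Here $\mathbb Ee^{cD}=\mathbb E[(\mathbb Ee^{cY})^X]=\infty$, because $\mathbb Ee^{cY}>1$.

In both cases, $\mathbb Ee^{c\varphi(D)}=\infty$ for all $c>0$. Consequently

$$\mathbb P(D\ge k)=e^{-o(\varphi(k))}\quad\text{along some sequence }k\to\infty.\tag{6}$$

Indeed, a bound $\mathbb P(D\ge k)\le e^{-c\varphi(k)}$ for all large $k$ would make $\mathbb Ee^{c\varphi(D)/2}$ finite.

Call a cell, or its shape, a **hub** if it has an exit and its graph contains a copy of $H$. Following first children down the cell shows that the probability $q$ of a hub satisfies

$$q\ge\mathbb P(X\ge1)^2\,\mathbb P(Y\ge1)\,\mathbb P(D\ge k).$$

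With $a$ from Lemma 3, put

$$r=\lfloor\log_\nu(1/q)\rfloor+1,\qquad R=4(r+1),\qquad T=e^{a\varphi(k)}.$$

Along the sequence in (6) we have $R=o(\log T)$, so $p^{3R}\lfloor T/(3R)\rfloor\to\infty$. Fix $k$ such that $H$ is a $T$-reservoir and (3) holds.

Since $\mu^2>\nu$ and $q>\nu^{-r}$, we can next fix $\rho\in(0,1)$ and a finite set $\mathcal S$ of shapes of positive probability such that

$$m:=\rho\sum_{S\in\mathcal S}\pi(S)e(S)>\nu,\qquad q':=\rho\sum_{\text{hubs }S\in\mathcal S}\pi(S)>\nu^{-r}.$$

Let $N$ bound the number of half-edges, including the initial stub and the exits, in every shape of $\mathcal S$. Define $\gamma>0$ by

$$2\gamma=\min\{\nu^{-r}(m-\nu),\ q'-\nu^{-r}\}.$$

### The search

We keep a stack of stubs, initially empty. Each stub on it has an **age** in $\{0,\dots,r\}$. One step of the search is as follows.

1. If the stack is empty, push a new stub, called a *seed*, with age 0.
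2. Pop the top stub, of age $j$ say, and try to grow from it a cell with shape in $\mathcal S$.
3. If this produces a hub, push its exits with age 0. If it produces a non-hub and $j<r$, push its exits with age $j+1$. Otherwise push nothing.

*On the tree,* each seed comes with a new independent copy of the tree below a stub. The attempt succeeds when the shape of the cell lies in $\mathcal S$.

*On $G_n$,* a seed is the first unpaired stub in some fixed order, and we run $\lfloor\delta n\rfloor$ steps. Call an individual or community *touched* once one of its half-edges has been paired or pushed. To grow a cell, reveal the matching one pair at a time, in breadth-first order. Stop with failure as soon as a pairing lands at a previously touched vertex, or the offspring numbers (degrees minus one) seen so far are not an initial segment of a shape in $\mathcal S$. If the failing pairing lands on a stub in the stack, delete that stub. At most one stub is deleted per step.

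**Claim.** On the tree, and on $G_n$ for small $\delta>0$ and large $n$, the following holds at every step, given the past. Each $S\in\mathcal S$ is produced with probability at least $\rho\pi(S)$, and a stub is deleted with probability at most $\gamma$.

*Proof.* On the tree this is immediate. On $G_n$, a step makes at most $N$ pairings. So the search touches at most $(N+1)\delta n$ vertices and pushes at most $(N+1)\delta n$ stubs. Since $h_n/n\to\mathbb EM>0$, unpaired stubs remain available if $\delta$ is small.

At any moment, a stub being paired lands at an untouched community of degree $d$ with probability at least

$$\frac{d\,\bigl(a_n\mathbb P(K_n=d)-(N+1)\delta n\bigr)}{h_n}\ \xrightarrow[n\to\infty]{}\ \mathbb P(Y=d-1)-\frac{d(N+1)\delta}{\mathbb EM}.$$

The analogous bound, with $X$ in place of $Y$, holds for pairings towards individuals. Multiply these bounds along the list $S$. Since $\mathcal S$ is finite and $\rho<1$, the first assertion follows for small $\delta$ and large $n$.

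A deletion has probability at most $N(N+1)\delta n/(h_n-N\delta n)$, which is at most $\gamma$ for small $\delta$ and large $n$. ∎

### The stack grows linearly

Give a stub of age $j$ the weight $\nu^{-j}\le1$. Let $W_t$ be the total weight of the stack after $t$ steps.

If the popped stub has age $j<r$, the expected weight of the exits pushed is at least $m\nu^{-j-1}\ge\nu^{-j}+2\gamma$. If it has age $r$, the hubs alone contribute at least $q'\ge\nu^{-r}+2\gamma$. Deletions cost at most $\gamma$ in expectation, and seeds only add weight. Hence

$$\mathbb E[W_{t+1}-W_t\mid\text{past}]\ge\gamma,\qquad |W_{t+1}-W_t|\le N+2 .$$

By Azuma's inequality, there is $c_0>0$, independent of $n$, such that throughout the search

$$\mathbb P(W_t<\gamma t/2)\le e^{-c_0t}.\tag{7}$$

### A large stack gives a long chain

A **line** is a sequence of cells, each grown from an exit of the previous one. Call it **good** if every $r+1$ consecutive cells include a hub.

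We always pop the most recently pushed stub. By induction, after each step the stubs on the stack, read from bottom to top, are exits of cells lying in order along a single line that starts at the latest seed. End this line at the cell of the top stub.

This line is good. Each of its cells had an exit pushed, whereas an exit following $r+1$ consecutive non-hubs would have age greater than $r$. It has at least $W_t/N$ cells, since each cell contributes weight at most $N$.

Along a line, the graphs of consecutive cells share one individual, and the graphs of non-consecutive cells are disjoint. In $G_n$ this holds because every vertex in the four levels of a successful cell was untouched when found. So cutting a good line of $L\le\infty$ cells into groups of $r+1$ gives a $(T,R)$-chain of length $\lfloor L/(r+1)\rfloor$.

**Proof of Theorem 2(a).** Apply (7) at $t=\lfloor\delta n\rfloor$. With probability tending to 1, $G_n$ contains a $(T,R)$-chain of length at least $c_1n$, for a constant $c_1>0$. Proposition 4(b) then gives $\mathbb P(\tau_n\ge2^{c_1n})\to1$. ∎

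**Proof of Theorem 1(a).** By (7) and Borel–Cantelli, $W_t\to\infty$ almost surely. So there is a last seed, and it starts arbitrarily long good lines. Every cell has finitely many exits, so by König's lemma this seed starts an infinite good line.

The seeds come from countably many identically distributed copies of the tree below a stub. Hence a given stub starts an infinite good line with positive probability. Since $\mathbb P(X_0\ge1)>0$, the community tree contains an infinite $(T,R)$-chain with positive probability. Proposition 4(a) applies, and $\lambda\in(0,1]$ was arbitrary. ∎

## 5. Extinction on the tree: proof of Theorem 1(b)

In this section, the *parent* of an individual $v\ne o$ is the individual above its parent community. Its *siblings* are the other children of that community. Let $y_v$ be the number of children of that community, so that the parent and siblings of $v$ together number $y_v$.

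### A reversible process that dominates the infection

Fix the tree. Using the same marks and arrows as $\xi_t$, define a process $A_t$ with $A_0=\{o\}$ by two rules:

- If $v\notin A_t$ and its parent is in $A_t$, add $v$ at any arrow into $v$ from its parent or a sibling. This happens at rate $\lambda y_v$.
- If $v\in A_t$ has no child in $A_t$, remove $v$ at a recovery mark. This happens at rate 1.

Up to any explosion time, $A_t$ is a Markov chain on finite sets that are closed under taking parents. Every infection path from $(o,0)$ stays in $A_t$ during this time. Indeed, vertices leave $A_t$ only at recovery marks. An arrow from $u\in A_t$ points either to the parent of $u$, which is already present, or to a child or sibling, which is added if absent.

For such a set $A\ne\emptyset$, put $\omega(A)=\prod_{v\in A\setminus\{o\}}\lambda y_v$. For each removable $v\in A$, give the edge $\{A\setminus\{v\},A\}$ of the state space the conductance $\omega(A)$. The rate of each transition out of $A$ is then the conductance of its edge divided by $\omega(A)$. So, until it hits $\emptyset$, the jump chain is the random walk on this connected network.

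Since $|A|\le2^{|A|-1}$, the total conductance is at most

$$\sum_{A\ne\emptyset}|A|\,\omega(A)\ \le\ Z:=\sum_{A\ne\emptyset}\ \prod_{v\in A\setminus\{o\}}2\lambda y_v .$$

If $Z<\infty$, the walk has a stationary distribution and is therefore recurrent. It then hits $\emptyset$ after finitely many jumps, and the infection dies out. It remains to show that $Z<\infty$ almost surely when $\lambda$ is small.

### A fractional moment

Let $Z_u^{(L)}$ be the analogue of $Z$ for the subtree rooted at the individual $u$, cut off after $L$ generations. Then

$$Z_u^{(0)}=1,\qquad Z_u^{(L+1)}=\prod_{v\text{ child of }u}\bigl(1+2\lambda y_vZ_v^{(L)}\bigr),\qquad Z_o^{(L)}\uparrow Z.\tag{8}$$

Since $(X,Y)$ is not heavy, there is $c\in(0,1)$ for which $\mathbb Ee^{cX}$ and $\mathbb Ee^{cY\log Y}$ are finite. Put $s=c/2$ and

$$\psi(\lambda)=\mathbb E\bigl[(1+2(2\lambda Y)^s)^Y\bigr].$$

For $\lambda\le1/2$, the integrand is at most $3^Ye^{sY\log Y}$, which is integrable. By dominated convergence, $\psi(\lambda)\to1$ as $\lambda\to0$, and then also $\mathbb E[\psi(\lambda)^X]\to1$. Fix $\lambda>0$ with $\mathbb E[\psi(\lambda)^X]\le2$.

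Let $z_L=\mathbb E[(Z_u^{(L)})^s]$ for a non-root individual $u$, so that $z_0=1$. Suppose $z_L\le2$. Given the number and sizes of the child communities of $u$, the variables $Z_v^{(L)}$ in (8) are independent, each with $s$-th moment $z_L$. The inequality $(1+x)^s\le1+x^s$ gives

$$z_{L+1}\le\mathbb E\prod_{i=1}^{X}\bigl(1+(2\lambda Y_i)^sz_L\bigr)^{Y_i}\le\mathbb E[\psi(\lambda)^X]\le2 .$$

By induction and monotone convergence, $\lim_LZ_u^{(L)}$ is almost surely finite for every $u\ne o$. The root has finitely many children, so (8) gives $Z<\infty$ almost surely. Hence $\lambda_1\ge\lambda>0$. ∎

## 6. The upper bound: proof of Theorem 2(b)

Fix any realisation of $G_n$, and let $d_x$ count the non-loop edges at $x$. If the stubs of $x$ are matched to communities $w_1,\dots,w_{m_x}$, listed with repetition, then

$$1+d_x\le1+\sum_i(k_{w_i}-1)\le\prod_ik_{w_i}.$$

Multiply over $x$. Since $a_n=O(n)$ by (A), we obtain the deterministic bound

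$$\prod_x(1+d_x)\le\prod_wk_w^{k_w}=\exp\bigl(a_n\mathbb E[K_n\log K_n]\bigr)=e^{O(n)}.\tag{9}$$

For each $x$, consider the event that its first recovery mark comes before time 1 and before every arrow leaving $x$. These events are independent, with probabilities

$$\frac{1-e^{-(1+\lambda d_x)}}{1+\lambda d_x}\ge\frac1{2(1+\lambda)(1+d_x)}.$$

If they all occur, no infection path from time 0 can take an arrow or last until time 1, so $\xi_1=\emptyset$. By (9), this has probability at least $e^{-C_0n}$, where $C_0>0$ depends neither on the realisation nor on $\xi_0$.

The Markov property gives $\mathbb P(\tau_n>t)\le(1-e^{-C_0n})^{\lfloor t\rfloor}$. The theorem follows with $C=2C_0$. ∎
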